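# A communication-optimal multi-party semiquantum private comparison protocol of size relationship with one untrusted third party

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct a multi-party semiquantum private comparison (MSQPC) protocol that orders the $\ell$-bit inputs of $N$ classical users. It needs one third party (TP), single qubits, and no pre-shared comparison key. It is composably secure against arbitrary quantum attacks by any $t$ users, and also by TP in collusion with any $s\le t$ users, whenever $s+t<N$. The users learn only the order, TP alone learns nothing, and error rates up to 11% are tolerated. For long inputs the protocol transmits $O(N^2\ell/(N-s-t))$ qubits. We prove that every protocol with this security needs the same number up to a constant factor, even if the users are fully quantum, and that no such protocol exists when $s+t\ge N$.

## 1 Introduction

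Private comparison goes back to Yao's millionaire problem [1], and its quantum version to Yang and Wen [2]. In the semiquantum setting of Boyer *et al.* [3], a classical user either reflects a particle or measures and resends it in a fixed basis. Semiquantum private comparison first tested equality [4] and later determined the size relationship of two inputs [5,6]. Ye and Lian [7] extended the latter to $N$ users with $d$-dimensional single particles, two TPs and a key shared by the users. Later multi-party protocols use Bell states [8] or GHZ states [9], and Ref.[10] treats comparison and anonymous ranking without a pre-shared key.

Three problems remain in Ref.[7]. First, its Eq.(7) shows that TP computes the exact difference of every two inputs. If the smallest and the largest allowed values both occur, she recovers all inputs. Second, TP and a single user can always recover all inputs together. Third, the security analysis covers particular attacks, and for entangling attacks only those that cause no error at all. To our knowledge, no protocol in this line has a composable security proof, and no lower bound on the cost of the task is known.

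Bare feasibility can be obtained by combining mediated semiquantum key distribution (SQKD) [11,12] with general secure computation [13–15]. The cost then grows with the size of a sorting circuit, and comparison sorting takes order $N\log N$ comparisons of full inputs. Lower bounds for secure computation are known classically [16,17] and, by recent work of Hoover, Persiano and Yeo [18], for quantum communication. They concern inner products or other specially chosen functionalities, and do not give the cost of ordering.

In this paper we determine that cost. For long inputs it is

$$\Theta\!\left(\frac{N^2\ell}{N-s-t}\right)\ \text{qubits},\tag{1}$$

and classical users attain it. Our protocol shares each input once, after which all comparisons handle only about $\sqrt\ell$ bits per input, up to factors polynomial in $N$ and the security parameter.

The construction uses packed secret sharing [19], private retrieval from coded data [20,21], multiplicative tags [22] and fingerprints [23]. Using private lookups to shorten a secure computation is an idea of Naor and Nissim [24]. The lower bound adapts the purification arguments of Lo [25] and of Buhrman, Christandl and Schaffner [26]. Our key sessions use the circular layout of Ref.[27] and, like Ref.[12], the statistics of rounds in which only one user measures. Finite keys for a different mediated protocol were analysed in Ref.[28]; here we give a direct finite-size proof against coherent attacks.

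## 2 Protocol description

User $P_a$, $a=1,\dots,N$, holds $x_a\in\{0,\dots,2^\ell-1\}$. The desired result is $y=(y_{ab})$, where $y_{ab}=\operatorname{sgn}(x_a-x_b)$. Classical messages travel over a synchronous, authenticated public broadcast channel. The quantum channels are controlled by an outsider, Eve. Devices are ideal and handle one qubit at a time. Logarithms are binary, and $h$ is the binary entropy.

Fix $1\le t<N$ and $0\le s\le t$. An *allowed coalition* consists of at most $t$ users, or of TP and at most $s$ users. It is chosen before the run, cooperates with Eve, and has unlimited quantum power.

The ideal comparison $\mathcal F$ takes a classical input from every user and shows $y$ to the dishonest users, if there are any. It then gives $y$ to the honest users, unless the adversary orders an abort. We use the standard composable definition [29].

**Definition.** A protocol is *$(t,s,\varepsilon)$-secure* if the following hold.

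(i) Without an attack, all users output $y$ with probability at least $1-\varepsilon$.

(ii) For every allowed coalition there is a simulator with access to $\mathcal F$ such that no quantum environment distinguishes the real run from the simulated one with advantage above $\varepsilon$. The environment controls the coalition and Eve, chooses the honest inputs and sees the honest outputs.

Assume $s+t<N$, and put

$$g=N-s-t,\qquad n=N+t-s=2t+g.\tag{2}$$

We introduce $n$ *seats*. Each user holds one, and TP holds $t-s$. Every allowed coalition therefore holds at most $t<n/2$ seats.

Let $\kappa\ge\log(2N)$ be the security parameter, let $\mathbb F=GF(2^\kappa)$, and give seat $j$ its own nonzero point $\omega_j\in\mathbb F$. Let $m=\lceil\sqrt{\ell/(\kappa g)}\,\rceil$. Pad $x_a$ with leading zeros and write it, row after row, into $g$ matrices $U_{a,0},\dots,U_{a,g-1}\in\mathbb F^{m\times m}$. Thus $x_a$ has $gm$ rows, with the most significant first.

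Steps 1–3 are run once for every pair of parties holding seats. Call them Alice and Bob, with Alice a user. Fix a tolerated error rate $e\le0.11$. For a session of $T\ge(4\kappa)^4$ rounds, put $p=T^{-1/8}$ and

$$\lambda=\lfloor T(1-3p-2h(e+p))\rfloor-3\kappa-1.\tag{3}$$

We take the least such $T$ for which $e+p\le1/2$ and $\lambda$ covers all later messages of the pair.

**Step 1:** In round $i$, TP sends $|+\rangle$ along the route TP → Alice → Bob → TP. Alice and Bob independently choose REFLECT with probability $p$ and MEASURE otherwise. MEASURE means measuring in the $Z$ basis and resending the state found. TP measures the returning qubit in the $X$ basis and announces $w_i=0$ for $|+\rangle$ and $w_i=1$ for $|-\rangle$. If Bob is TP, she performs both roles.

**Step 2:** After all rounds and all announcements $w_i$, Alice and Bob announce their modes. Let $K$ be the set of rounds in which both measured. Give the weight $\chi=-1$ to MEASURE and $\chi=(1-p)/p$ to REFLECT, and compute

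$$\Lambda=\sum_{i=1}^T\chi_i^A\chi_i^B(-1)^{w_i}.\tag{4}$$

They abort unless

$$|K|\ge(1-3p)T\quad\text{and}\quad |K|-\Lambda\le(2e+p)T.\tag{5}$$

**Step 3:** Let $z$ be Alice's results on $K$. She announces a random two-universal hash function with $\lceil Th(e+p)\rceil+\kappa$ output bits, and its value on $z$. Bob looks for a string with this hash value within Hamming distance $(e+p)T$ of his own results. He aborts unless there is exactly one. They then apply a fresh two-universal hash function to obtain a $\lambda$-bit key.

An abort in any session ends the protocol. From now on, private messages have fixed lengths and are encrypted with these keys as one-time pads.

**Step 4:** $P_a$ chooses uniform matrices $U_{a,g},\dots,U_{a,g+t-1}$, forms

$$D_a(\zeta)=\sum_{k=0}^{g+t-1}U_{a,k}\,\zeta^k,\tag{6}$$

and privately sends $D_a(\omega_j)$ to seat $j$. A missing or malformed message is treated as zero.

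The remaining steps are described in terms of an *arbiter*. The arbiter is a program that the seats run jointly by means of the following result.

**Fact 1** [13–15]. *Let $n$ parties have private channels and broadcast, and let fewer than $n/2$ be actively corrupted. Consider a classical randomized functionality, possibly keeping a state between stages, whose circuits have total size $\Gamma$, including inputs and outputs. It can be realized with statistical universally composable (UC) security and error $2^{-\kappa}$, using $\Gamma\cdot\mathrm{poly}(n,\kappa,\log\Gamma)$ bits of communication.*

The arbiter never receives a whole input. It accesses $x_a$ through a *row read* with a secret target $\phi=(\phi_0,\dots,\phi_{g-1})\in(\mathbb F^m)^g$, which works as follows.

(a) It samples $q_1,\dots,q_n\in\mathbb F^m$ uniformly subject to

$$\sum_{j=1}^n\omega_j^kq_j=\begin{cases}\phi_k,&0\le k<g,\\0,&g\le k<g+t.\end{cases}\tag{7}$$

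It draws a fresh uniform $\beta\in\mathbb F$, and independently samples $q'_1,\dots,q'_n$ in the same way for the target $\beta\phi$.

(b) Seat $j$ privately receives $q_j,q_j'$ and returns $\alpha_j=q_j^{\mathsf T}D_a(\omega_j)$ and $\alpha'_j=q_j'^{\mathsf T}D_a(\omega_j)$.

(c) The arbiter announces an abort unless $\sum_j\alpha'_j=\beta\sum_j\alpha_j$. Otherwise it keeps $\sum_j\alpha_j$ as the secret result.

A *column read* is the same operation on the transposed matrices.

**Step 5:** The arbiter draws a secret uniform $\gamma\in\mathbb F^m$. With $g$ column reads per user it obtains $U_{a,0}\gamma,\dots,U_{a,g-1}\gamma$. Their concatenation $f_a\in\mathbb F^{gm}$ contains one fingerprint for each row of $x_a$.

**Step 6:** For every $a<b$, the arbiter finds the first position at which $f_a$ and $f_b$ differ, taking position 1 if they are equal. It reads that row of $x_a$ and of $x_b$, and sets $y_{ab}$ by comparing the two rows as integers.

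**Step 7:** The arbiter checks the padding of every input. Rows consisting entirely of padding must have fingerprint zero, and the row that is partly padding, if any, is read and inspected. If a check fails, it aborts. Otherwise it gives $y$ privately to the users.

There are at most $Ng+N(N-1)+N\le2N^2$ reads, and their schedule does not depend on the inputs.

## 3 Correctness analysis

### 3.1 Output correctness

Put $\nu=\exp(-p^6T/2)=\exp(-T^{1/4}/2)$. Since $T\ge(4\kappa)^4$, we have $\sqrt\nu\le2^{-\kappa}$.

**Lemma 1.** *Suppose all parties are honest and the links suffer independent Pauli noise. Let the overall phase-flip probability of a round, and the bit-flip probability between Alice and Bob, be at most $e$. Then a key session aborts with probability at most $4\cdot2^{-\kappa}$.*

**Proof.** Let $e'\le e$ be the phase-flip probability. If someone measures in round $i$, then $w_i$ is uniform. If both reflect, then $\mathbb E(-1)^{w_i}=1-2e'$. Hence

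$$\mathbb E|K|=(1-p)^2T,\qquad\mathbb E(|K|-\Lambda)=2e'(1-p)^2T\le2eT.$$

Each round contributes at most $p^{-2}$ in absolute value to $|K|-\Lambda$. By Hoeffding's inequality, each condition in Eq.(5) fails with probability at most $\nu$. The same bound holds for the event that there are more than $(e+p)T$ bit errors.

The ball searched by Bob has at most $2^{Th(e+p)}$ elements. So a string in it other than $z$ has the announced hash value with probability at most $2^{-\kappa}$. The total is at most $3\nu+2^{-\kappa}$. ∎

**Lemma 2.** *(i) Any $t$ of the matrices $D_a(\omega_j)$ are uniform and independent of $x_a$. (ii) In a read, the queries of any $t$ seats are uniform and independent of $\phi$ and $\beta$. (iii) With correct answers, a row read returns $\sum_{k<g}\phi_k^{\mathsf T}U_{a,k}$ and passes its test.*

**Proof.** (i) For $t$ distinct nonzero points, the matrix $(\omega_j^k)_{g\le k<g+t}$ is invertible. The random coefficients in Eq.(6) therefore make these $t$ values uniform.

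(ii) Fix arbitrary values for $t$ of the $q_j$. Eq.(7) becomes an invertible Vandermonde system in the other $n-t=g+t$ vectors. Every choice thus has exactly one extension, whatever the target. The same holds for the $q'_j$.

(iii) Eqs.(6) and (7) give

$$\sum_jq_j^{\mathsf T}D_a(\omega_j)=\sum_k\Big(\sum_j\omega_j^kq_j\Big)^{\mathsf T}U_{a,k}=\sum_{k<g}\phi_k^{\mathsf T}U_{a,k}.\tag{8}$$

The second sum of answers is $\beta$ times this. ∎

A unit vector $\phi$ therefore retrieves a row. A column read with $\phi_k=\gamma$ and all other components zero retrieves $U_{a,k}\gamma$.

If $x_a=x_b$, Step 6 compares equal rows and gives $y_{ab}=0$. Otherwise, consider the first row in which the inputs differ. All earlier fingerprints agree, and the fingerprints of this row agree with probability $2^{-\kappa}$. Outside that event, Step 6 selects this row, which determines $y_{ab}$. Likewise, nonzero padding escapes Step 7 with probability at most $2^{-\kappa}$. So with correct reads, the arbiter errs with probability at most $N^22^{-\kappa}$.

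### 3.2 Examples

The algebra works over any field, so we illustrate it modulo 7. Take $N=3$, $t=1$, $s=0$ and $m=2$. Then $g=2$ and $n=4$; let $\omega_j=j$. Let the inputs, written in base 7 and divided into rows, be

$$x_1=31|25|04|61,\qquad x_2=31|25|02|66,\qquad x_3=31|40|11|00.$$

For $\gamma=(1,2)$, the fingerprints are $f_1=(5,5,1,1)$, $f_2=(5,5,4,4)$ and $f_3=(5,4,3,0)$. The arbiter reads row 3 for the pair $(1,2)$ and row 2 for the other pairs. It finds $x_2<x_1<x_3$.

Consider the read of row 3 of $x_1$. If $U_{1,2}=\left(\begin{smallmatrix}1&0\\2&3\end{smallmatrix}\right)$, the four seats hold

$$\begin{pmatrix}4&5\\3&2\end{pmatrix},\quad\begin{pmatrix}0&2\\1&5\end{pmatrix},\quad\begin{pmatrix}5&6\\3&0\end{pmatrix},\quad\begin{pmatrix}5&3\\2&1\end{pmatrix}.$$

The queries $(6,5),(3,6),(3,1),(2,2)$ satisfy Eq.(7) for $\phi_0=(0,0)$ and $\phi_1=(1,0)$. The answers are $(4,5),(6,1),(4,4),(0,1)$. Their sum is $(0,4)$, which is the required row.

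## 4 Security analysis

### 4.1 Outside attacks

In this subsection, the adversary comprises everyone except Alice and Bob. In particular, it supplies the qubits and chooses the announcements $w_i$. It may act coherently on all rounds.

**Theorem 1.** *If Alice and Bob are honest, the outcome of a key session is within trace distance $4\cdot2^{-\kappa}$ of an ideal outcome. In the ideal outcome, they either abort or hold the same uniform key, independent of the adversary's system.*

**Proof.** (1) *Deferred measurements.* Write $|\tilde0\rangle=|+\rangle$ and $|\tilde1\rangle=|-\rangle$. We may replace MEASURE by the isometry

$$|\psi\rangle\mapsto\sum_{z_i}|z_i\rangle\langle z_i|\psi\rangle\otimes|z_i\rangle_{A_i}=\frac1{\sqrt2}\sum_{u_i=0}^1Z^{u_i}|\psi\rangle\otimes|\tilde u_i\rangle_{A_i},\tag{9}$$

where Alice measures her private register $A_i$ in the $Z$ basis after Step 2. For REFLECT, set $A_i$ to $|\tilde0\rangle$. Treat Bob in the same way, and purify the adversary.

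Now imagine measuring all these registers in the $X$ basis instead, with outcomes $u$ for Alice and $v$ for Bob. By Eq.(9), Alice has then applied $Z^{u_i}$ to her $i$th qubit, where $u_i=0$ for REFLECT and $u_i$ is uniform for MEASURE. The string $w$ is announced before the modes, so it depends on the modes only through $(u,v)$. Conditioned on $(u,v,w)$, the $2T$ modes are therefore independent. Alice's mode is MEASURE if $u_i=1$, and it is MEASURE with probability $(1-p)/(1+p)$ if $u_i=0$. The same holds for Bob.

(2) *Phase errors.* Let $\xi_i^A=(-1)^{u_i}$ for MEASURE and $\xi_i^A=0$ for REFLECT, and define $\xi_i^B$ similarly. If $u_i=1$, then $\chi_i^A=\xi_i^A=-1$. If $u_i=0$, then

$$\mathbb E[\chi_i^A\mid u,v,w]=\frac{2p}{1+p}\cdot\frac{1-p}{p}-\frac{1-p}{1+p}=\frac{1-p}{1+p}=\mathbb E[\xi_i^A\mid u,v,w].\tag{10}$$

Let $r$ count the rounds $i\in K$ with $u_i\oplus v_i\ne w_i$. Then

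$$\Lambda^*:=\sum_i\xi_i^A\xi_i^B(-1)^{w_i}=|K|-2r.$$

Conditioned on $(u,v,w)$, the difference $\Lambda-\Lambda^*$ is a sum of $T$ independent terms. Each has mean zero and absolute value at most $((1-p)/p)^2+1\le p^{-2}$. Hoeffding's inequality gives $\Pr[\Lambda-\Lambda^*\ge pT]\le\nu$. Therefore

$$\Pr[\text{Eq.(5) holds and }r>(e+p)T]\le\nu.\tag{11}$$

(3) *Guessing the raw key.* For each accepted value of the modes and $w$, the joint state is pure. Project it onto the span of the $X$-basis states with $r\le(e+p)T$ and normalize, taking any state in this span if the projection is zero. By Eq.(11) and Jensen's inequality, the overall state changes by at most $\sqrt\nu$ in trace distance.

We bound the guessing probability in the projected state as in Ref.[30]. Measuring Bob's registers, and Alice's registers outside $K$, in the $X$ basis does not change the joint state of $z$ and the adversary. Given the outcomes, the remaining state is $\sum_{u\in J}|\tilde u\rangle|E_u\rangle$, where $|J|\le2^{Th(e+p)}$ and $\sum_u\langle E_u|E_u\rangle=1$. By the Cauchy–Schwarz inequality, any measurement $\{O_z\}$ guesses $z$ with probability

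$$2^{-|K|}\sum_z\Big\|O_z^{1/2}\sum_{u\in J}(-1)^{u\cdot z}|E_u\rangle\Big\|^2\le2^{-|K|}|J|\le2^{-T(1-3p-h(e+p))}.\tag{12}$$

(4) *The final key.* The hash value in Step 3 multiplies this probability by at most $2^{Th(e+p)+\kappa+1}$. Restricting to the event that Bob accepts, without renormalizing, cannot increase it. Call the resulting guessing probability $P$.

The leftover hash lemma for subnormalized states [31] bounds the distance of Alice's key from an independent uniform key by $\frac12\sqrt{2^\lambda P}$. By Eq.(3), this is at most $2^{-\kappa-1}$. Undoing the projection adds at most $2\sqrt\nu$. Finally, Bob accepts a string other than $z$ with probability at most $2^{-\kappa}$, by the collision bound in Lemma 1, which does not depend on the attack. The sum is below $4\cdot2^{-\kappa}$. ∎

### 4.2 Participant attacks

**Fact 2** [29]. *Statistical UC security of a classical protocol continues to hold against quantum environments. Quantum UC security is preserved under composition, with the errors adding.*

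**Theorem 2.** *For $s+t<N$, the protocol is $(t,s,\varepsilon)$-secure with $\varepsilon=8N^22^{-\kappa}$. Condition (i) also holds under the noise of Lemma 1.*

**Proof.** There are at most $N^2$ key sessions. Condition (i) follows from Sect.3.1 and Fact 1, adding $2^{-\kappa}$ per session for unequal keys.

For condition (ii), Theorem 1 lets us replace every key between honest parties by an ideal key, at a total cost of $4N^22^{-\kappa}$. One-time pads on the authenticated channel then give ideal private channels [32]. A session with a dishonest endpoint uses no private input, so the simulator can run its honest side itself. By Facts 1 and 2, we may also replace the arbiter by an ideal one, at a cost of $2^{-\kappa}$. It remains to simulate the classical Steps 4–7.

Let $I$ be the set of dishonest seats, and fix $I^*\supseteq I$ with $|I^*|=t$. The $g+t$ seats outside $I^*$ are honest.

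(1) *Sharing.* For an honest $P_a$, the simulator gives uniform matrices to the seats in $I$. By Lemma 2(i), this is the correct distribution. For a dishonest $P_a$, it sees all matrices sent to honest seats. It defines $D_a$ as the unique polynomial of degree below $g+t$ through the matrices sent to the seats outside $I^*$. The first $g$ coefficients define the padded input $x_a$. All inputs are thus fixed before $\gamma$ is drawn.

(2) *Reads.* We treat row reads; column reads are identical. The simulator draws uniform $q_j,q_j'$ for $j\in I^*$ and gives the adversary those with $j\in I$. By Lemma 2(ii), this is again the correct distribution. With $\alpha_j,\alpha_j'$ denoting the answers actually returned, define

$$\Delta=\sum_{j\in I^*}\big(\alpha_j-q_j^{\mathsf T}D_a(\omega_j)\big),\qquad\Delta'=\sum_{j\in I^*}\big(\alpha'_j-q_j'^{\mathsf T}D_a(\omega_j)\big).\tag{13}$$

The simulator can compute both sums. If $P_a$ is honest, honest seats contribute zero, and the simulator itself chose $D_a(\omega_j)$ for $j\in I$. If $P_a$ is dishonest, the simulator knows $D_a$ and the matrix held by every honest seat. It announces an abort exactly when $(\Delta,\Delta')\ne(0,0)$.

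In the real read, the seats outside $I^*$ answer according to $D_a$. By Eq.(8), the result is the correct value plus $\Delta$, and the test passes exactly when $\Delta'=\beta\Delta$. If $\Delta=0$, the real and simulated decisions agree, and an accepted result is correct. If $\Delta\ne0$, the real test passes with probability at most $2^{-\kappa}$. Indeed, $\beta$ is independent of the earlier execution and of the queries in $I^*$, and hence of $(\Delta,\Delta')$. In particular, the adversary cannot make an abort depend on an honest input, except with this probability.

(3) *Output.* If a dishonest input has nonzero padding, the simulator aborts in Step 7. Otherwise it submits the extracted inputs to $\mathcal F$, passes $y$ to the dishonest users, and permits delivery. If no user is dishonest, it needs no information about $y$.

The two executions coincide unless a read with $\Delta\ne0$ is accepted or a fingerprint fails. These events have total probability at most $2N^22^{-\kappa}+N^22^{-\kappa}$. Adding the errors proves the theorem. ∎

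## 5 Optimality analysis

### 5.1 Cost of the protocol

**Theorem 3.** *There is an absolute constant $c>0$ such that, for fixed $e$ and for $\ell\to\infty$ with $N,\kappa\le\ell^c$, the number of qubits prepared by TP is at most*

$$(1+o(1))\,\frac{N(n-1)\,\ell}{g\,(1-2h(e))}.\tag{14}$$

*Each of them is transmitted over at most three links.*

**Proof.** Step 4 sends $N(n-1)$ matrices, each of $\kappa m^2\le\ell/g+2\sqrt{\kappa\ell}+\kappa$ bits. A read takes the arbiter $O(n^2m)$ field operations, and scanning two fingerprint vectors takes $O(gm)$. Its circuits therefore have size $m\cdot\mathrm{poly}(N,\kappa)$. By Fact 1, Steps 5–7 need $\sqrt\ell\cdot\mathrm{poly}(N,\kappa,\log\ell)$ key bits, which is $o(\ell/N)$ for small $c$.

Every session needs at least $\ell/g\ge\ell^{1-c}$ key bits. Hence Eq.(3) gives $\lambda/T\to1-2h(e)>0$ uniformly over the sessions. ∎

### 5.2 Lower bound

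We now consider arbitrary protocols with finitely many rounds and finite-dimensional registers. All parties may be fully quantum, they start uncorrelated, and public classical messages are free. The public transcript determines who sends how many qubits to whom. Let $Q$ be the expected number of transmitted qubits in an honest noiseless run on independent uniform inputs.

**Theorem 4.** *Let $\ell'=(1-4\varepsilon-\sqrt{2\varepsilon})\,\ell-\log N-4$, and suppose $\ell'>0$. If a $(t,s,\varepsilon)$-secure protocol exists, then $s+t<N$ and*

$$Q\ \ge\ \max\Big\{\frac{N\ell'}2,\ \frac{Nt\ell'}{4g}\Big\}\ \ge\ \frac{Nn\ell'}{10\,g}.\tag{15}$$

*This remains true if $\mathcal F$ also reveals $y$ to TP and Eve.*

**Proof.** Consider the *coherent run*. Each $P_a$ prepares $2^{-\ell/2}\sum_x|x\rangle_{X_a}|x\rangle$, uses the second register as her input, and leaves $X_a$ untouched. All parties replace their local operations by isometries and measure only what they announce. Given the transcript $M$, the global state is pure.

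For a set $G$ of parties, let $L_G$ be all their registers, including their $X_a$. Let $\bar G$ be the complementary set of parties. When $X_a$ appears explicitly in an entropy below, it has been measured in the computational basis. We write $H$ for von Neumann entropy and $I(\cdot:\cdot)$ for mutual information.

(1) *Communication.* Let $Q(G)$ be the expected number of qubits passing between $G$ and $\bar G$. Then

$$H(L_G|M)=H(L_{\bar G}|M)\le Q(G).\tag{16}$$

Indeed, this entropy starts at zero and is unchanged by local isometries. A qubit crossing the cut raises it by at most one. An announcement cannot raise it on average, by concavity of the entropy of the silent side.

(2) *The other parties hold a coalition's inputs.* Let $C$ be a set of at most $t$ users, and put $\delta=2\varepsilon+\sqrt{2\varepsilon}$. We claim that

$$H(X_C|L_{\bar C}M)\le|C|(\delta\ell+1).\tag{17}$$

Take the environment that plays $C$ as in the coherent run, gives uniform inputs to the other users, and leaves all channels undisturbed. Fix $a\in C$. In the ideal execution, let $X_a'$ be the input that the simulator submits for $P_a$, or $\bot$ if it submits none.

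We first show that measuring $X_a$ gives $X_a'$ with probability at least $1-2\varepsilon$. Modify the environment so that it measures $X_a$ at the start and gives the result to an honest user $P_b$ as her input. This does not change the joint distribution of $X_a$ and $X'_a$. The reason is that the register $X_a$ is otherwise untouched, and the simulator learns nothing about honest inputs before it submits. In the real execution, $P_b$ outputs $y_{ab}=0$ with probability at least $1-\varepsilon$. She therefore does so in the ideal execution with probability at least $1-2\varepsilon$, and there this output implies $X'_a=X_a$.

Return to the original environment. Its real and ideal final states on $L_CM$ are within trace distance $\varepsilon$. The real state is purified by $L_{\bar C}$ together with a copy of $M$. The ideal state has an extension containing $X_a'$. By Uhlmann's theorem, a channel acting on the purifying system produces this extension to within trace distance $\sqrt{2\varepsilon}$.

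Hence $X_a$ can be guessed from $L_{\bar C}M$ with error at most $\delta$. Fano's inequality and subadditivity over $a\in C$ give Eq.(17).

(3) *An allowed coalition knows little about other inputs.* Let $W$ be an allowed coalition, possibly empty, that is disjoint from $C$. We claim that

$$H(X_C|L_WM)\ge|C|\big((1-2\varepsilon)\ell-\log(2N)\big)-2.\tag{18}$$

Take the environment that plays $W$ coherently, gives uniform inputs to the other users, and keeps a copy of $X_C$. In the ideal execution, consider the moment before $y$ is computed. The simulator's state, $L_W$, the transcript and the inputs that $\mathcal F$ holds for users outside $C$ are jointly independent of $X_C$.

Given those inputs, $y$ takes at most $(2N)^{|C|}$ values, since the members of $C$ can be inserted into the order one at a time. As $y$ is classical, revealing it gives at most $|C|\log(2N)$ bits of mutual information with $X_C$. Later processing cannot increase this. Passing to the real execution changes the conditional entropy by at most $2\varepsilon|C|\ell+2$, by the Alicki–Fannes–Winter inequality [33]. This proves Eq.(18).

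(4) *Counting.* Let $G$ consist of the parties outside $C\cup W$, with $C$ nonempty. Subtracting Eq.(17) from Eq.(18) gives

$$I(X_C:L_G\,|\,L_WM)\ge|C|\,\ell'.\tag{19}$$

If $s+t\ge N$, take $|C|=t$ and let $W$ contain TP and all other users. Then $G$ is empty, which contradicts Eq.(19). So $s+t<N$.

Next let $G$ be any set of $g$ users. Divide the other parties into a set $C$ of $t$ users and a set $W$ consisting of TP and $s$ users. By subadditivity, the Araki–Lieb inequality and Eq.(16),

$$t\ell'\le H(L_G|L_WM)-H(L_G|X_CL_WM)\le2H(L_G|M)\le2Q(G).$$

A uniformly random $G$ contains an endpoint of a given transmission with probability at most $2g/N$. Averaging over $G$ gives $t\ell'\le4gQ/N$.

Finally, take $C=\{P_a\}$ and $W=\emptyset$. Since $X_a$ is classical, Eqs.(19) and (16) give $\ell'\le H(L_G|M)\le Q(\{P_a\})$. Summing over $a$ gives $N\ell'\le2Q$. The last inequality in Eq.(15) follows from $n/g=1+2t/g$. ∎

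Since $N\le n<2N$, Theorems 2–4 establish Eq.(1) for long inputs and any $\varepsilon\le1/20$ with $\log(1/\varepsilon)$ at most a small power of $\ell$. For $e=0$ and $\varepsilon\to0$, the upper and lower bounds differ by a factor of at most $30+o(1)$.

## 6 Discussions and conclusions

Ref.[7] measures efficiency by $\eta=\theta/(\sigma+\mu)$. Here $\theta$ is the input length, $\sigma$ counts prepared and re-prepared particles, and $\mu$ counts classical symbols. It obtains $\eta=1/(33N)$, omitting the messages used for checking and the whole cost of its pre-shared key.

We count all particles, including those used for keys, and omit only the public messages of Steps 1–3. For $e=0$, each key bit asymptotically costs at most three preparations and one bit of ciphertext. In the regime of Theorem 3, this gives

$$\eta\ge(1-o(1))\,\frac{N-s-t}{4N(N+t-s-1)}.\tag{20}$$

For $s=0$, the limit exceeds $1/(33N)$ whenever $37t<29N+4$. This includes every $t\le0.78N$, and every $t$ when $N\le5$. For $t=N-1$ and larger $N$, the value $1/(8N(N-1))$ is below that of Ref.[7]. Theorem 4 shows that order $1/N^2$ is unavoidable there if only the order of the inputs may be revealed. Table 1 summarizes the comparison.

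Table 1 Comparison with the protocol of Ref.[7]

| | Ref.[7] | This protocol |
|---|---|---|
| Quantum resource | $d$-dimensional single particles | Single qubits in the state $\lvert+\rangle$ |
| Number of TPs | 2 | 1 |
| Pre-shared comparison key | Yes | No |
| What TP learns | All differences of inputs | Nothing |
| Collusion of TP with users | Excluded | Any $s\le t$ with $s+t<N$, which is optimal |
| False result caused by TP | Not detected | Probability at most $\varepsilon$ |
| Security statement | Particular attacks | Composable, finite-size, coherent attacks |
| Tolerated error rate | 0 | Up to 11% |
| Quantum communication | No lower bound given | Optimal up to a constant for long inputs |

The result has several limits. Security holds for every $\ell$, but optimality requires $\ell$ to exceed a fixed polynomial in $N$ and $\kappa$. For short inputs, the arbiter and the finite-size terms dominate, and the protocol costs more than that of Ref.[7]. Photon loss and imperfect devices are not treated. Bob's search in Step 3 is exhaustive; it may be replaced by an efficient syndrome code and a hash check, with Eq.(3) adjusted to the number of announced bits.

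In conclusion, classical users can order their inputs with one untrusted TP and reveal nothing beyond the order. For long inputs this is possible exactly when $s+t<N$, at a cost of $\Theta(N^2\ell/(N-s-t))$ qubits. Giving the users full quantum capabilities improves neither the threshold nor the order of the cost.

## Reference

[1] Yao, A.C.: Protocols for secure computations. FOCS, pp.160-164 (1982)

[2] Yang, Y.G., Wen, Q.Y.: An efficient two-party quantum private comparison protocol with decoy photons and two-photon entanglement. J. Phys. A 42:055305 (2009)

[3] Boyer, M., Kenigsberg, D., Mor, T.: Quantum key distribution with classical Bob. Phys. Rev. Lett. 99:140501 (2007)

[4] Chou, W.H., Hwang, T., Gu, J.: Semi-quantum private comparison protocol under an almost-dishonest third party. arXiv:1607.07961 (2016)

[5] Zhou, N.R., Xu, Q.D., Du, N.S., Gong, L.H.: Semi-quantum private comparison protocol of size relation with $d$-dimensional Bell states. Quantum Inf. Process. 20:124 (2021)

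[6] Geng, M.J., Xu, T.J., Chen, Y., Ye, T.Y.: Semiquantum private comparison of size relationship based on $d$-level single-particle states. arXiv:2201.04787 (2022)

[7] Ye, T.Y., Lian, J.Y.: A novel multi-party semiquantum private comparison protocol of size relationship with $d$-dimensional single-particle states. arXiv:2208.14377 (2022)

[8] Lian, J.Y., Li, X., Ye, T.Y.: Multi-party semiquantum private comparison of size relationship with $d$-dimensional Bell states. EPJ Quantum Technol. 10:10 (2023)

[9] Zhou, N.R., Chen, Z.Y., Liu, Y.Y., Gong, L.H.: Multi-party semi-quantum private comparison protocol of size relation with $d$-level GHZ states. Adv. Quantum Technol. (2025)

[10] Ye, C.Q., Li, J., Chen, X.B., Hou, Y., Wang, Z.: Semi-quantum private comparison and its generalization to the key agreement, summation, and anonymous ranking. arXiv:2210.03421 (2022)

[11] Krawec, W.O.: Mediated semiquantum key distribution. Phys. Rev. A 91:032323 (2015)

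[12] Guskind, J., Krawec, W.O.: Mediated semi-quantum key distribution with improved efficiency. arXiv:2111.01627 (2021)

[13] Rabin, T., Ben-Or, M.: Verifiable secret sharing and multiparty protocols with honest majority. STOC (1989)

[14] Cramer, R., Damgård, I., Dziembowski, S., Hirt, M., Rabin, T.: Efficient multiparty computations secure against an adaptive adversary. EUROCRYPT (1999)

[15] Cramer, R., Damgård, I., Nielsen, J.B.: Secure Multiparty Computation and Secret Sharing. Cambridge University Press (2015)

[16] Damgård, I., Larsen, K.G., Nielsen, J.B.: Communication lower bounds for statistically secure MPC, with or without preprocessing. CRYPTO (2019)

[17] Damgård, I., Li, B., Schwartzbach, N.I.: More communication lower bounds for information-theoretic MPC. ITC (2021)

[18] Hoover, A., Persiano, G., Yeo, K.: On the (quantum) communication complexity of secure MPC from a random oracle. arXiv:2611.04052 (2026)

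[19] Franklin, M., Yung, M.: Communication complexity of secure computation. STOC (1992)

[20] Chor, B., Goldreich, O., Kushilevitz, E., Sudan, M.: Private information retrieval. J. ACM 45:965-981 (1998)

[21] Freij-Hollanti, R., Gnilke, O.W., Hollanti, C., Karpuk, D.A.: Private information retrieval from coded databases with colluding servers. SIAM J. Appl. Algebra Geom. 1:647-664 (2017)

[22] Cramer, R., Dodis, Y., Fehr, S., Padró, C., Wichs, D.: Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors. EUROCRYPT (2008)

[23] Nisan, N.: The communication complexity of threshold gates. In: Combinatorics, Paul Erdős is Eighty, vol.1 (1993)

[24] Naor, M., Nissim, K.: Communication preserving protocols for secure function evaluation. STOC (2001)

[25] Lo, H.K.: Insecurity of quantum secure computations. Phys. Rev. A 56:1154 (1997)

[26] Buhrman, H., Christandl, M., Schaffner, C.: Complete insecurity of quantum protocols for classical two-party computation. Phys. Rev. Lett. 109:160501 (2012)

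[27] Chen, L., Li, Q., Liu, C., Peng, Y., Yu, F.: Efficient mediated semi-quantum key distribution. Physica A 582:126265 (2021)

[28] Massa, F., *et al.*: Experimental semi-quantum key distribution with classical users. Quantum 6:819 (2022)

[29] Unruh, D.: Universally composable quantum multi-party computation. EUROCRYPT (2010)

[30] Bouman, N.J., Fehr, S.: Sampling in a quantum population, and applications. CRYPTO (2010)

[31] Tomamichel, M., Leverrier, A.: A largely self-contained and complete security proof for quantum key distribution. Quantum 1:14 (2017)

[32] Portmann, C., Renner, R.: Security in quantum cryptography. Rev. Mod. Phys. 94:025008 (2022)

[33] Winter, A.: Tight uniform continuity bounds for quantum entropies. Commun. Math. Phys. 347:291-313 (2016)
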